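\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbf E}

\title[Sums of two cyclotomic mappings]
{A classification of permutation polynomials of the form
$X^mA(X^s)+X^nB(X^s)$ over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(Q=p^k\), \(Q-1=\nu s\), and \(\Delta=\nu\gcd(m-n,s)\). We classify the
permutation polynomials \(X^mA(X^s)+X^nB(X^s)\) of \(\F_Q\) whenever
\(Q\geqslant\Delta^{C\log\min(p,\Delta)}\), where \(C\) is an absolute
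constant. The polynomials \(A,B\) are arbitrary, and there is no bound on the
degree. Apart from piecewise monomial maps, every such permutation is a
composition \((\alpha X^{p^h}+X)\circ X^nB(X^s)\). In the same range we obtain
a nonexistence theorem for polynomials with an odd number of terms, a
classification of cyclotomic complete mappings, and a criterion for
\(X^r(X^{d(q-1)}+a)\) with no coprimality assumption on \(d\). The proof lifts
Hermite's power sums to short sums of Jacobi sums. Weil's bound treats exponents
that satisfy a short relation. For all other exponents we construct a power sum
in which one Jacobi sum has much smaller \(p\)-adic valuation than the rest.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{permutation polynomial} of \(\F_Q\) is a polynomial that acts
bijectively on \(\F_Q\). Write \(Q=p^k\) and \(N:=Q-1=\nu s\). If all exponents
of a polynomial lie in one residue class modulo \(s\), it has the form
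\(X^nB(X^s)\) and is called a \emph{cyclotomic mapping} of index \(\nu\). Such a
polynomial permutes \(\F_Q\) if and only if
\begin{equation}
 \gcd(n,s)=1\quad\text{and}\quad Y^nB(Y)^s\text{ permutes }\mu_\nu ,
 \label{eq:one-class}
\end{equation}
where \(\mu_\nu\) is the group of \(\nu\)-th roots of unity; see \cite{WL91}
and \cite[Lemma~2.1]{Zie09}. For small \(\nu\) this is a complete answer.

This paper treats exponents in two residue classes. Let \(m,n\geqslant1\), let
\(A,B\in\F_Q[X]\) have degree less than \(\nu\), and put
\begin{equation}
 f:=g_1+g_2,\qquad g_1:=X^mA(X^s),\qquad g_2:=X^nB(X^s).
 \label{eq:family}
\end{equation}
This polynomial has up to \(2\nu\) terms. The two summands transform
differently under the subgroup \(H:=\mu_s\): for \(\xi\in H\) we have
\(g_1(\xi t)=\xi^mg_1(t)\) and \(g_2(\xi t)=\xi^ng_2(t)\). The ratios
\(\xi^{m-n}\) are exactly the \(\Delta\)-th powers in \(\F_Q^\times\), where
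\[
 \Delta:=\gcd\bigl(\nu(m-n),N\bigr)=\nu\gcd(m-n,s).
\]
We are concerned with small \(\Delta\), for which \(f\) itself is not a
cyclotomic mapping of small index.

If \(g_1g_2\) vanishes on \(\F_Q\), then \(f\) is a monomial on each coset of
\(H\), and the criterion of Wang \cite{Wang13} applies. We therefore assume that
\begin{equation}
 g_1(t_0)g_2(t_0)\ne0\quad\text{for some }t_0\in\F_Q^\times .
 \label{eq:overlap}
\end{equation}

\begin{theorem}
\label{thm:main}
There is an absolute constant \(C\) with the following property. Let \(f\) be
as in \eqref{eq:family} and \eqref{eq:overlap}, and suppose that
\begin{equation}
 Q\geqslant\Delta^{C\log\min(p,\Delta)}.
 \label{eq:range}
\end{equation}
Then \(f\) permutes \(\F_Q\) if and only if there are \(1\leqslant h<k\) and
\(\alpha\in\F_Q^\times\) such that
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{item:frob} \(g_1(t)=\alpha\,g_2(t)^{p^h}\) for all \(t\in\F_Q\);
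\item\label{item:norm} \((-\alpha)^{N/(p^{\gcd(h,k)}-1)}\ne1\);
\item\label{item:cyc} \(\gcd(n,s)=1\), and \(Y^nB(Y)^s\) permutes \(\mu_\nu\).
\end{enumerate}
\end{theorem}

The three conditions say that, as functions,
\[
 f=(\alpha X^{p^h}+X)\circ X^nB(X^s)
\]
and that both factors are permutations. In a fixed characteristic,
\eqref{eq:range} allows \(\Delta\) to be as large as a fixed power of \(Q\).
For fixed \(\Delta\), it excludes only finitely many fields. We record three
consequences.

\begin{corollary}
\label{cor:terms}
Assume \eqref{eq:overlap} and \eqref{eq:range}. If \(f\) permutes \(\F_Q\),
then \(A\) and \(B\) have the same number of terms, and \(p-1\) divides
\(\Delta\). In particular, no trinomial of the form \eqref{eq:family} permutes
\(\F_Q\) in this range.
\end{corollary}

\begin{corollary}
\label{cor:complete}
Let \(g=X^mA(X^s)\) with \(A\ne0\), and assume \eqref{eq:range} with
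\(\Delta=\nu\gcd(m-1,s)\). Then \(g+X\) permutes \(\F_Q\) if and only if \(g\)
induces the function \(\alpha X^{p^h}\), where \(1\leqslant h<k\) and
\(\alpha\in\F_Q^\times\) satisfy condition~\textup{(\ref{item:norm})}. Thus
every complete mapping of this form is an additive monomial.
\end{corollary}

\begin{corollary}
\label{cor:binomial}
Let \(q\) be a power of \(p\), let \(d,e,r\geqslant1\), and let
\(a\in\F_{q^e}^\times\). Put \(\ell_j=(q^j-1)/(q-1)\) and
\(\eta=\gcd(d,\ell_e)\), and suppose that
\(e\geqslant C(1+\log_q\eta)\log p\). Then \(X^r(X^{d(q-1)}+a)\) permutes
\(\F_{q^e}\) if and only if \(\gcd(r,q^e-1)=1\), \((-a)^{\ell_e/\eta}\ne1\),
and \(r\ell_h\equiv d\pmod{\ell_e}\) for some \(1\leqslant h<e\).
\end{corollary}

The corollaries are proved at the end of Section~\ref{sec:completion}.

\subsection*{Related work and novelty}

The closest earlier results concern binomials, which form the case \(\nu=1\).
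Niederreiter--Robinson \cite{NR82} and Turnwald \cite{Tur88} used Weil's bound
to treat binomials of small degree. Masuda--Zieve \cite{MZ09} removed the
degree restriction over prime fields, where they showed that a permutation
binomial has \(p-1\leqslant\Delta(\Delta+1)\). Over extension fields,
Masuda--Rubio--Santiago \cite{MRS22} conjectured that every permutation
\(X^r(X^{q-1}+a)\) of \(\F_{q^e}\) is a linearized binomial composed with a
monomial. Fan \cite{Fan26} and Ni--Pang--Yu--Yuan \cite{NPYY26} proved this.
Fan also settled the case \(\eta=1\) of the family in
Corollary~\ref{cor:binomial}, and asked about \(\eta>1\). Tang--Fan then settled
\(\eta=2\) \cite{TF26b}, and proved that for each \(\Delta\) only finitely many
characteristics admit a permutation binomial \cite{TF26a}.

Theorem~\ref{thm:main} shows that the rigidity conjectured in \cite{MRS22}
holds for a much larger class. It needs no relation between \(\Delta\) and a
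subfield, and it allows a number of terms that grows with \(Q\).
Corollary~\ref{cor:terms} extends the finiteness theorem of \cite{TF26a} to this
class. Corollary~\ref{cor:complete} contrasts with the case \(m=1\), in which
nonlinear cyclotomic complete mappings are abundant \cite{NW05}. There is also
a geometric comparison. If \(f\) is a permutation, so is \(g_1+cg_2\) for every
nonzero \(\Delta\)-th power \(c\). The direction theorem of \cite{BBBSS99,Ball03}
deduces additivity from such a family when it contains about half of all \(c\),
which here means \(\Delta=2\).

The tools we use are classical. Isolating one term of a Hermite sum is the
method of \cite{MZ09}. Lifting such sums beyond characteristic \(p\) appears in
\cite{Fan26,NPYY26}, and Stickelberger's theorem is a standard tool for
exponential sums of binomials; see, for example, \cite{KLLS17}. The new steps
are the construction of a suitable power sum in Section~\ref{sec:forcing} and
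the simultaneous use of its first \(\nu\) multiples. The latter prevents
cancellation among the cosets of \(H\).

\subsection*{Proof strategy}

Sufficiency is immediate, and necessity has three stages.

First, in Section~\ref{sec:sums}, we write each lifted power sum of \(f\) as a
combination of \(\Delta\) Jacobi sums, whose valuations are numbers of carries.
We call a pair of characters \emph{isolated} if it and its first few multiples
have far fewer carries than their competitors. A permutation admits no isolated
pair.

Second, in Section~\ref{sec:weil}, we treat exponents with a short relation
\(p^hun\equiv vm\pmod N\). The factor \(p^h\) does not affect the number of
zeros of the rational functions that occur, so Weil's bound applies for every
\(h\). It gives condition~\textup{(\ref{item:frob})}.

Third, in Section~\ref{sec:forcing}, we construct an isolated pair when there
is no short relation. For large \(p\) the pair comes from the prime field. For
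large \(k\) we choose it at random, subject to a long common run of zero digits.
Every competitor has carries throughout this run, and we show that no competitor
can recover the loss at the other digits.

Section~\ref{sec:completion} assembles these stages, and
Section~\ref{sec:further} describes the range that remains open.

\section{Lifted power sums and carry conditions}
\label{sec:sums}

This section turns the permutation hypothesis into a condition on base-\(p\)
digits. In Sections~\ref{sec:sums}--\ref{sec:forcing} we assume that \(f\)
permutes \(\F_Q\), that \eqref{eq:overlap} and \eqref{eq:range} hold, and that
\(\Delta\geqslant2\). Then \(Q\geqslant\Delta^{C\log2}\), so by increasing \(C\)
we may assume that \(Q\) exceeds any fixed power of \(\Delta\). These
assumptions are symmetric in \(g_1\) and \(g_2\). Note that \(\nu\mid\Delta\)
and \(p\nmid\Delta\).

Let \(\T=\mathbb R/\Z\), and let \(\{x\}\in[0,1)\) denote the fractional part.
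Define
\[
 \X:=\tfrac1N\Z/\Z,\qquad \Gamma:=\tfrac1\Delta\Z/\Z,\qquad
 \Lambda:=\{(x,y)\in\X^2:mx+ny=0\}.
\]
Let \(\omega\) be the Teichm\"uller character of \(\F_Q^\times\), with values in
the unramified extension of \(\Z_p\) of degree \(k\). For \(x\in\X\) put
\(\chi_x:=\omega^{Nx}\), with \(\chi_x(0)=0\). For \(x,y\in\X\) put
\[
 J(x,y):=\sum_{t\in\F_Q^\times}\chi_{x+y}(1+t)\chi_x(t)^{-1},\qquad
 c(x,y):=\sum_{j=0}^{k-1}\bigl(\{p^jx\}+\{p^jy\}-\{p^j(x+y)\}\bigr).
\]
Each summand of \(c(x,y)\) is \(0\) or \(1\), and records a carry. For
\(y\ne0\) we have \(J(0,y)=-1\) and \(c(0,y)=0\).

\smallskip
\noindent\textbf{Stickelberger's theorem.} For nonzero \(x\in\X\), the Gauss sum
of \(\chi_{-x}\) has \(p\)-adic valuation \(\sum_{j=0}^{k-1}\{p^jx\}\); see
\cite[Chapter~11]{BEW98}. Writing a Jacobi sum as a quotient of Gauss sums, we
find that \(J(x,y)\) has valuation \(c(x,y)\) whenever \(x\), \(y\) and \(x+y\)
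are nonzero.
\smallskip

For \(\gamma\in\Gamma\) we have
\begin{equation}
 \begin{gathered}
 c(x+\gamma,y-\gamma)-c(x,y)=\sum_{j=0}^{k-1}\delta(p^jx,p^jy,p^j\gamma),\\
 \delta(x,y,\gamma):=\{x+\gamma\}+\{y-\gamma\}-\{x\}-\{y\}\in\{-1,0,1\}.
 \end{gathered}
 \label{eq:difference}
\end{equation}
If \(\gamma\ne0\), then \(1/\Delta\leqslant\{\gamma\}\leqslant1-1/\Delta\).
Hence, for real \(x,y\),
\begin{equation}
 \delta(x,y,\gamma)=1-\mathbf1_{x<0}-\mathbf1_{y<0}
 \qquad\text{if }|x|,|y|<1/\Delta\text{ and }\gamma\ne0.
 \label{eq:local}
\end{equation}

Put \(\kappa:=1/(2\Delta^2)\). We call \((x,y)\in\Lambda\) \emph{isolated} if
\(0\leqslant\{x\}<\kappa\), \(0<\{y\}<\kappa\), and
\[
 c(rx+\gamma,ry-\gamma)>c(rx,ry)+\log_p\nu
 \qquad\text{for all }1\leqslant r\leqslant\nu
 \text{ and all nonzero }\gamma\in\Gamma .
\]

\begin{lemma}[Isolation]
\label{lem:isolation}
There is no isolated pair.
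\end{lemma}

\begin{proof}
Suppose that \((x,y)\) is isolated. Choose representatives \(t_1,\ldots,t_\nu\)
of the cosets of \(H\), and put \(a_i=g_1(t_i)\) and \(b_i=g_2(t_i)\). No pair
\((a_i,b_i)\) is \((0,0)\), since \(f(t_i)\ne f(0)=0\). Fix
\(1\leqslant r\leqslant\nu\) and write \(x'=rx\), \(y'=ry\), \(z=x'+y'\). Both
\(\{x'\}\) and \(\{y'\}\) are less than \(1/(2\Delta)\). Therefore \(z\ne0\) and
\(y'\notin\Gamma\), and \(x'\in\Gamma\) only if \(x=0\). As \(f\) is a
permutation,
\begin{equation}
 0=\sum_{t\in\F_Q^\times}\chi_z(f(t))
  =\sum_{i=1}^\nu\sum_{\xi\in H}\chi_z(a_i\xi^m+b_i\xi^n).
 \label{eq:power-sum}
\end{equation}

For \(a,b\in\F_Q^\times\), Fourier inversion gives
\[
 \chi_z(a+b)=\frac1N\sum_{\gamma\in\X}
 J(x'+\gamma,y'-\gamma)\chi_{x'+\gamma}(a)\chi_{y'-\gamma}(b).
\]
A character \(\chi_w\) is trivial on \(H\) exactly when \(\nu w=0\). Also
\(m(x'+\gamma)+n(y'-\gamma)=(m-n)\gamma\), and \(\nu(m-n)\gamma=0\) exactly when
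\(\gamma\in\Gamma\). So an index \(i\) with \(a_ib_i\ne0\) contributes
\[
 \frac sN\sum_{\gamma\in\Gamma}
 J(x'+\gamma,y'-\gamma)\chi_{x'+\gamma}(a_i)\chi_{y'-\gamma}(b_i)
\]
to \eqref{eq:power-sum}. An index with \(b_i=0\) contributes zero, because
\(mz=(m-n)y'\) and \(y'\notin\Gamma\). Likewise, an index with \(a_i=0\)
contributes zero if \(x\ne0\), and contributes \(s\chi_{y'}(b_i)\) if \(x=0\).

Let \(p^e\) be the least power of \(p\) exceeding \(\nu\); then
\(e\leqslant k\). By Stickelberger's theorem, each term with \(\gamma\ne0\) is
divisible by \(p^eJ(x',y')\). The numbers \(s\) and \(N\) are \(p\)-adic units,
and \(J(0,y')/N=-1/N\equiv1\pmod Q\). Thus \eqref{eq:power-sum} yields
\[
 \sum_{i\in I}\theta_i^{\,r}\equiv0\pmod{p^e}
 \qquad(1\leqslant r\leqslant\nu).
\]
Here \(I=\{i:a_ib_i\ne0\}\) and \(\theta_i=\chi_x(a_i)\chi_y(b_i)\) if
\(x\ne0\), while \(I=\{i:b_i\ne0\}\) and \(\theta_i=\chi_y(b_i)\) if \(x=0\).

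The polynomial \(\prod_{i\in I}(Z-\theta_i)\) has degree at most \(\nu\), and
its constant term is a unit. Summing its values at the \(\theta_i\) therefore
gives \(|I|\equiv0\pmod{p^e}\). But \(1\leqslant|I|\leqslant\nu<p^e\) by
\eqref{eq:overlap}.
\end{proof}

A first application bounds the common factors of the exponents with \(N\).

\begin{lemma}
\label{lem:gcd}
Both \(\gcd(m,N)\) and \(\gcd(n,N)\) are at most \(2\Delta^3\).
\end{lemma}

\begin{proof}
By symmetry it suffices to exclude \(d:=\gcd(n,N)>2\Delta^3\). Consider
\((0,1/d)\in\Lambda\). Its multiples have no carries, so all summands in
\eqref{eq:difference} are nonnegative for them. For \(1\leqslant r\leqslant\nu\)
and \(0\leqslant j\leqslant\log_p\nu\) we have \(0<rp^j/d<1/\Delta\). By
\eqref{eq:local}, the corresponding summands equal \(1\) when \(\gamma\ne0\).
Hence \((0,1/d)\) is isolated, contrary to Lemma~\ref{lem:isolation}.
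\end{proof}

\section{Short relations and Weil's bound}
\label{sec:weil}

Put \(\Theta:=\sqrt Q/(8\Delta^3)\). A \emph{short relation} is a congruence
\[
 p^hun\equiv vm\pmod N,\qquad (u,v)\ne(0,0),\quad |u|,|v|\leqslant\Theta,
\]
with \(h\geqslant0\) arbitrary. Since \(p^k\equiv1\pmod N\), its existence is
symmetric in \(m\) and \(n\). This section shows that a short relation forces
condition~\textup{(\ref{item:frob})}. It also gives a variant over the prime
field, to be used when \(p\) is large.

\smallskip
\noindent\textbf{Weil's bound.} Let \(\chi\) be a complex multiplicative
character of \(\F_Q\). Let \(R\in\F_Q(Z)\) have \(D\) distinct zeros and poles
in \(\overline\F_Q\), one of which has multiplicity not divisible by the order
of \(\chi\). Then \(|\sum_z\chi(R(z))|\leqslant(D-1)\sqrt Q\), where \(z\) runs
over the points of \(\F_Q\) at which \(R\) is finite and nonzero
\cite[Theorem~5.41]{LN97}. Also, if \(\Psi\) is a nontrivial Dirichlet character
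of \(\F_p[Z]\) modulo \(P\), then
\(|\sum_{z\in\F_p}\Psi(Z-z)|\leqslant(\deg P-1)\sqrt p\)
\cite[Theorem~2.1]{Wan97}.

\begin{lemma}
\label{lem:power-value}
Suppose that \(R\in\F_Q(Z)\) has at most \(\sqrt Q/(2\Delta)\) distinct zeros
and poles in \(\overline\F_Q\), one of them of multiplicity prime to \(\Delta\).
Then \(R(z)\) is a nonzero \(\Delta\)-th power for some \(z\in\F_Q^\times\).
\end{lemma}

\begin{proof}
Let \(D\) be the number of zeros and poles, and sum over the characters with
\(\chi^\Delta=1\). By Weil's bound, \(\Delta\) times the number of such \(z\) is
at least \(Q-1-D-(\Delta-1)D\sqrt Q\geqslant Q/2-1>0\).
\end{proof}

Take \(t_0\) as in \eqref{eq:overlap}, and put \(G_i(t):=g_i(t)/g_i(t_0)\) and
\(\lambda_0:=-g_2(t_0)/g_1(t_0)\). For \(\xi\in H\),
\[
 f(t_0\xi)-f(t\xi)=g_1(t_0)\xi^m\bigl(1-G_1(t)\bigr)
                  +g_2(t_0)\xi^n\bigl(1-G_2(t)\bigr).
\]
If \(G_1(t)\ne1\), then \(t\ne t_0\), so the left side is nonzero. Since
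\(\xi^{m-n}\) runs through all nonzero \(\Delta\)-th powers, we conclude that
\begin{equation}
 \lambda_0\,\frac{1-G_2(t)}{1-G_1(t)}
 \quad\text{is never a nonzero \(\Delta\)-th power in }\F_Q .
 \label{eq:avoid}
\end{equation}

We shall restrict \eqref{eq:avoid} to a one-parameter family. Suppose that
\(p^hun\equiv vm\pmod{N'}\), where \(N'\mid N\). The integer
\(d_0=\gcd(m,n,N')\) divides \(\Delta\). Choose integers \(i,i'\) with
\(im+i'n\equiv d_0\pmod{N'}\), and put
\[
 e=\Delta(ip^hu+i'v),\qquad (U,V)=\Delta d_0\,(u,v).
\]
Then \(em\equiv p^hU\) and \(en\equiv V\pmod{N'}\). For \(z\in\mu_{N'}\) we have
\(z^e\in H\), and so
\begin{equation}
 G_1(tz^e)=G_1(t)z^{p^hU},\qquad G_2(tz^e)=G_2(t)z^V .
 \label{eq:substitution}
\end{equation}
Note that \(|U|\leqslant\Delta^2|u|\) and \(|V|\leqslant\Delta^2|v|\).

\begin{proposition}
\label{prop:short}
If there is a short relation, then \(g_1=\alpha g_2^{p^h}\) on \(\F_Q\) for some
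\(\alpha\in\F_Q^\times\) and some \(0\leqslant h<k\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gcd}, both \(u\) and \(v\) are nonzero. Absorbing powers of
\(p\) into \(p^h\), we may assume that \(p\nmid uv\) and \(0\leqslant h<k\). Use
\eqref{eq:substitution} with \(N'=N\). Then \(p\nmid UV\) and
\(|U|+|V|\leqslant\sqrt Q/(4\Delta)\).

Fix \(t\in\F_Q^\times\). By \eqref{eq:avoid}, the rational function
\[
 R(Z)=\lambda_0\,\frac{1-G_2(t)Z^V}{\bigl(1-G_1(t)^{1/p^h}Z^U\bigr)^{p^h}}
\]
takes no nonzero \(\Delta\)-th power value on \(\F_Q^\times\). The two Laurent
polynomials \(1-G_2(t)Z^V\) and \(1-G_1(t)^{1/p^h}Z^U\) have only simple zeros in
\(\overline\F_Q^\times\). If their zero sets differed, \(R\) would have a simple
zero or a pole of order \(p^h\), contradicting Lemma~\ref{lem:power-value}. So
the zero sets agree. They are nonempty, because \(G_1(t)\) and \(G_2(t)\) are not
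both zero. It follows that \(G_1(t)G_2(t)\ne0\), that \(U=\pm V\), and that
\[
 G_1(t)=G_2(t)^{\pm p^h}.
\]
The sign does not depend on \(t\). If it is positive, we are done.

Suppose that it is negative. On \(\F_Q^\times\), \(f\) is a function of \(G_2\),
so \(G_2\) is injective and takes every nonzero value \(z\). Then
\eqref{eq:avoid} says that
\[
 \lambda_0\frac{1-z}{1-z^{-p^h}}=-\lambda_0z^{p^h}(z-1)^{1-p^h}
\]
is a nonzero \(\Delta\)-th power for no \(z\ne0,1\). If \(h>0\), this contradicts
Lemma~\ref{lem:power-value}, since there is a zero of order \(p^h\) at the
origin. If \(h=0\), the right side is \(-\lambda_0z\), and the assertion is again
false.
\end{proof}

\begin{proposition}
\label{prop:prime-field}
Suppose that there is no short relation and that \(\sqrt p\geqslant64k\Delta^5\).
Then \(un\equiv vm\pmod{p-1}\) has no solution \((u,v)\ne(0,0)\) with
\(|u|,|v|\leqslant16\Delta^2\).
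\end{proposition}

\begin{proof}
Given a solution, use \eqref{eq:substitution} with \(N'=p-1\) and \(h=0\). The
integers \(U,V\) are multiples of \(\Delta\), and
\(D:=|U|+|V|\leqslant32\Delta^4<p\). By symmetry we may assume that \(V>0\). Let
\(\xi\) generate \(H\), and take \(t=t_0\xi\). By \eqref{eq:avoid},
\[
 R(Z)=\lambda_0\frac{1-\xi^nZ^V}{1-\xi^mZ^U}
\]
takes no nonzero \(\Delta\)-th power value on \(\F_p^\times\). By
Lemma~\ref{lem:gcd}, the orders of \(\xi^m\) and \(\xi^n\) are at least
\(N/(2\Delta^4)>\sqrt Q\). In particular, \(\xi^m\ne1\) and
\(\F_p(\xi^n)=\F_Q\).

Let \(S_2\) and \(S_1\) be the sets of zeros in \(\overline\F_Q^\times\) of the
numerator and the denominator; these zeros are simple. Fix \(\zeta\in S_2\), and
note that \(\F_p(\zeta)\supseteq\F_Q\). If \(\zeta^{p^h}\in S_2\), then
\(\xi^{np^h}=\xi^n\), so \(k\mid h\). If \(\zeta^{p^h}\in S_1\), then computing
\(\zeta^{p^hUV}\) in two ways gives \(\xi^{p^hUn}=\xi^{Vm}\). This is the short
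relation \(p^h\nu Un\equiv\nu Vm\pmod N\), which we have excluded. Thus no
\(\F_p\)-conjugate of \(\zeta\) lies in \(S_1\), and those in \(S_2\) are exactly
its \(\F_Q\)-conjugates.

Let \(P\in\F_p[Z]\) be the product of the distinct minimal polynomials of the
elements of \(S_1\cup S_2\). Then \(\deg P\leqslant kD\). For a nontrivial
character \(\chi\) of \(\F_Q^\times\) with \(\chi^\Delta=1\), define a Dirichlet
character modulo \(P\) by
\[
 \Psi(F)=\chi\Bigl(\prod_{\rho\in S_2}F(\rho)\Bigr)\,
         \overline\chi\Bigl(\prod_{\rho\in S_1}F(\rho)\Bigr).
\]
If \(F\) is \(1\) modulo every irreducible factor of \(P\) other than the minimal
polynomial of \(\zeta\), then \(\Psi(F)\) is the value of \(\chi\) at the norm of
\(F(\zeta)\) from \(\F_p(\zeta)\) to \(\F_Q\). The norm is surjective, so
\(\Psi\) is nontrivial.

Since \(\Delta\mid U\), the value \(\chi(R(z))\) is a fixed root of unity times
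\(\Psi(Z-z)\) for \(z\in\F_p^\times\setminus(S_1\cup S_2)\). Sum over \(\chi\) and
apply Weil's bound. We find that \(\Delta\) times the number of
\(z\in\F_p^\times\) for which \(R(z)\) is a nonzero \(\Delta\)-th power is at
least
\[
 p-1-D-(\Delta-1)kD\sqrt p\geqslant p-1-32k\Delta^5\sqrt p>0,
\]
a contradiction.
\end{proof}

\section{Forcing an isolated pair}
\label{sec:forcing}

We now prove that a short relation must exist, by constructing an isolated pair
in its absence. Write \(\mathbf e(x)=e^{2\pi ix}\). The following lemma confines
two homomorphisms to short arcs while keeping exact control of all other
Fourier coefficients.

\begin{lemma}
\label{lem:kernel}
Let \(M\geqslant8\) be an integer, let \(\mathcal G\) be a finite abelian group,
and let \(\phi,\psi\colon\mathcal G\to\T\) be homomorphisms. Suppose that
\(u\phi+v\psi\ne0\) for all \((u,v)\ne(0,0)\) with \(|u|,|v|\leqslant M\). Let
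\(I,I'\subset\T\) be open arcs of length \(8/M\). Then there is a probability
measure on \(\mathcal G\) such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\phi\in I\) and \(\psi\in I'\) with probability at least \(7/8\);
\item \(\E\,\mathbf e(\theta)=0\) for each homomorphism
\(\theta\colon\mathcal G\to\T\) not of the form \(u\phi+v\psi\) with
\(|u|,|v|<M\).
\end{enumerate}
\end{lemma}

\begin{proof}
The Fej\'er--Korovkin kernel
\[
 K(x)=\frac2{M+1}\Bigl|\sum_{j=1}^M\sin\frac{\pi j}{M+1}\,\mathbf e(jx)\Bigr|^2
\]
is nonnegative and has degree less than \(M\). Its Fourier coefficients at \(0\)
and \(\pm1\) are \(1\) and \(\cos(\pi/(M+1))\). Let \(a,a'\) be the midpoints of
\(I,I'\). Take the measure with density \(K(\phi-a)K(\psi-a')\) relative to the
uniform probability measure. Orthogonality of characters shows that its mass is
\(1\), that (2) holds, and that
\[
 \E\bigl(1-\cos2\pi(\phi-a)\bigr)=1-\cos\frac\pi{M+1}\leqslant\frac{\pi^2}{2M^2}.
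\]
Outside \(I\) we have \(1-\cos2\pi(\phi-a)\geqslant8(4/M)^2\). So \(\phi\notin I\)
with probability at most \(\pi^2/256<1/16\), and the same holds for \(\psi\).
\end{proof}

\subsection*{Large characteristic}

\begin{proposition}
\label{prop:large-p}
If \(\sqrt p\geqslant64k\Delta^5\), then there is a short relation.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:prime-field}, Lemma~\ref{lem:kernel}
applies to \(\mathcal G=\frac1{p-1}\Z/\Z\), \(\phi(z)=nz\), \(\psi(z)=-mz\) and
\(M=16\Delta^2\). It provides \((x,y)\in\Lambda\) with \(px=x\), \(py=y\) and
\(0<\{x\},\{y\}<\kappa\). For \(1\leqslant r\leqslant\nu\) and \(\gamma\ne0\),
equations \eqref{eq:difference} and \eqref{eq:local} give
\[
 c(rx+\gamma,ry-\gamma)-c(rx,ry)=k>\log_p\nu .
\]
Thus \((x,y)\) is isolated, contrary to Lemma~\ref{lem:isolation}.
\end{proof}

\subsection*{Large extension degree}

Assume now that \(k\geqslant C_0\log\Delta\), and put
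\(b:=\lfloor k/10^4\rfloor\). We fix the absolute constant \(C_0\) so large that
\begin{equation}
 p^b\geqslant32\Delta^3,\qquad
 \frac{4k}b\bigl(\sqrt{3b\log\Delta}+1\bigr)\leqslant\frac b2 .
 \label{eq:b}
\end{equation}
This is possible because \(k/b\leqslant2\cdot10^4\) once \(b\geqslant1\). We
regard digit positions as elements of \(\Z/k\Z\). A \emph{block} is a set
\([j,j+b)\) of \(b\) consecutive positions.

\begin{lemma}[Averaging over blocks]
\label{lem:averaging}
Let \((x,y)\) be a random element of \(\Lambda\). Suppose that \(\Z/k\Z\) is
partitioned into sets \(P,P',W\) and blocks \([j,j+b)\), \(j\in\mathcal J\), with
\(0\in P\) and \(|P|\geqslant|W|+2b\). Suppose also that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item with probability at least \(7/8\), the points \(p^jx\) and \(p^jy\) have
representatives in \((-\kappa,\kappa)\) for every \(j\in P\cup P'\), which are
both positive for \(j\in P\) and not both negative for \(j\in P'\);
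\item \(\E\,\mathbf e(\lambda p^jx)=\E\,\mathbf e(\lambda p^jy)=0\) for all
\(j\in\mathcal J\) and all integers \(1\leqslant\lambda\leqslant p^{3b}\).
\end{enumerate}
Then some value of \((x,y)\) is isolated.
\end{lemma}

\begin{proof}
Define
\[
 S(w)=\sum_{i=0}^{b-1}\bigl(\{p^iw\}-\tfrac12\bigr),\qquad
 \Phi(w)=\max_{1\leqslant r\leqslant\nu,\ \gamma\in\Gamma}|S(rw+\gamma)|.
\]
Let \(w\) be uniform on \(\T\). Then \(S(w)\) has mean zero and is an affine
function of the independent base-\(p\) digits of \(w\). The contribution of the
\(l\)-th digit lies in an interval of length at most \(\min(1,p^{b-l})\), and the
squares of these lengths sum to at most \(b+1\). Hoeffding's lemma \cite{Hoe63}
gives \(\int e^{\sigma S}\leqslant e^{\sigma^2(b+1)/8}\) for every real
\(\sigma\). Each \(rw+\gamma\) is also uniform, and \(\Phi\) is a maximum of at
most \(2\Delta^2\) functions \(\pm S(rw+\gamma)\). By Jensen's inequality and the
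optimal choice of \(\sigma\),
\[
 \int_\T\Phi\leqslant\sqrt{\tfrac12(b+1)\log(2\Delta^2)}
 \leqslant\sqrt{3b\log\Delta}.
\]

The total variation of \(\Phi\) is at most \(2\Delta^3p^b\leqslant p^{2b}\). Let
\(j\in\mathcal J\). By (b) and the Erd\H os--Tur\'an inequality, the laws of
\(p^jx\) and \(p^jy\) have discrepancy at most \(6p^{-3b}\). Koksma's inequality
then bounds both \(\E\,\Phi(p^jx)\) and \(\E\,\Phi(p^jy)\) by
\(\sqrt{3b\log\Delta}+1\). (For these two inequalities, see
\cite[Chapter~2, Theorems~2.5 and~5.1]{KN74}.) By \eqref{eq:b}, the random
variable
\[
 \Sigma=2\sum_{j\in\mathcal J}\bigl(\Phi(p^jx)+\Phi(p^jy)\bigr)
\]
has mean at most \(b/2\). Hence \(\Sigma\leqslant b\) with probability at least
\(1/2\), and we may fix a value \((x,y)\) for which this inequality and the event
in (a) both hold.

Let \(1\leqslant r\leqslant\nu\) and \(\gamma\ne0\), and apply
\eqref{eq:difference} to \((rx,ry)\). By \eqref{eq:local}, each position in \(P\)
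contributes \(1\), and each position in \(P'\) contributes at least \(0\). Each
position in \(W\) contributes at least \(-1\). The block starting at \(j\)
contributes
\[
 S(rp^jx+p^j\gamma)+S(rp^jy-p^j\gamma)-S(rp^jx)-S(rp^jy),
\]
so the blocks together contribute at least \(-\Sigma\). The total is at least
\(|P|-|W|-b\geqslant b>\log_p\nu\). As \(0\in P\), the pair is isolated.
\end{proof}

A run of zeros in both \(x\) and \(y\) can force runs of digits elsewhere, which
would violate~(b). In the absence of a short relation, this can happen only
about halfway around the digit cycle. The second case of the next proof deals
with that possibility.

\begin{proposition}
\label{prop:large-k}
If \(k\geqslant C_0\log\Delta\), then there is a short relation.
\end{proposition}

\begin{proof}
Suppose not, and put \(g=10b\). By Lemma~\ref{lem:isolation}, it suffices to
verify the hypotheses of Lemma~\ref{lem:averaging}. A \emph{central relation} is
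a congruence
\begin{equation}
 (\alpha p^h+\alpha')n\equiv\beta m\pmod N,\qquad
 \alpha\ne0,\quad |\alpha|,|\alpha'|,|\beta|\leqslant p^g,\quad
 |h-k/2|\leqslant2g,
 \label{eq:central}
\end{equation}
or the same congruence with \(m\) and \(n\) interchanged.

\emph{No central relation.} For \(z\in\X\), put \(x=nz\) and \(y=-mz\). Apply
Lemma~\ref{lem:kernel} to these two homomorphisms, with \(M=p^g\leqslant\Theta\)
and \(I=I'=(0,8/M)\). Take \(P=[0,g-b)\) and \(P'=\varnothing\). Then (a) holds,
because \(8p^{-b}\leqslant\kappa\). Let \(\mathcal J\) consist of the integers
\(g,g+b,g+2b,\ldots\) that are less than \(k-3b\). Then \(|W|\leqslant4b\) and
\(|P|=9b\).

If (b) fails for \(x\), then Lemma~\ref{lem:kernel}(2) gives a congruence
\[
 (\lambda p^j-u)n\equiv-vm\pmod N
\]
with \(g\leqslant j<k-3b\), \(1\leqslant\lambda\leqslant p^{3b}\) and
\(|u|,|v|<p^g\). If \(j<k/2-2g\), then
\[
 0<\lambda p^j-u\leqslant2p^{j+g}\leqslant2p^{-g}\sqrt Q\leqslant\Theta,
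\]
so the relation is short. If \(j>k/2+2g\), put \(i=k-j>3b\). Then
\(\lambda p^j-u\equiv p^j(\lambda-up^i)\pmod N\) and
\(0<|\lambda-up^i|\leqslant2p^{i+g}\leqslant\Theta\), so the relation is again
short. For the remaining \(j\) it is central. All three possibilities are
excluded, and the same argument applies to \(y\). Thus (b) holds.

\emph{A central relation.} By symmetry, assume \eqref{eq:central}. We have
\(\alpha'\ne0\), since there is no short relation. We have \(\beta\ne0\) by
Lemma~\ref{lem:gcd}, since
\(0<|\alpha p^h+\alpha'|\leqslant2p^{k/2+3g}<N/(2\Delta^3)\). For \(z\in\X\), the
pair \((\beta z,-(\alpha p^h+\alpha')z)\) lies in \(\Lambda\). After renaming the
coefficients and, if necessary, replacing \(z\) by \(-z\), we obtain elements of
\(\Lambda\) of the form
\[
 x=\beta z,\qquad y=\alpha z'+\alpha'z,\qquad z':=p^hz,
\]
with \(\beta>0\) and \(\alpha\alpha'\ne0\). Put \(\tau=2h-k\) and \(h_1=h+4g\).
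Then \(|\tau|\leqslant4g\), and
\[
 p^{h_1}x=p^{4g}\beta z',\qquad
 p^{h_1}y=p^{4g+\tau}\alpha z+p^{4g}\alpha'z'.
\]

Put \(L=60g\) and \(M=p^L\). Since \(L\leqslant0.06k\) and
\(|h-k/2|\leqslant0.002k\), the congruence \(u+vp^h\equiv0\pmod N\) has no nonzero
solution with \(|u|,|v|\leqslant M\). So Lemma~\ref{lem:kernel} applies to \(z\)
and \(z'\). Let
\[
 I_0=\Bigl(0,\frac8M\Bigr),\qquad I_1=\frac{8p^{5g}}M+I_0 .
\]
Every point of \(I_1\) is more than \(p^{5g}\) times every point of \(I_0\). We
choose the arcs according to the following table. The last column lists three
of the four linear forms above that are then positive.
\[
\begin{array}{c|c|c|c}
 \text{signs}&z&z'&\text{positive forms}\\ \hline
 \alpha>0&I_0&I_1&x,\ y,\ p^{h_1}x\\
 \alpha<0<\alpha'&I_1&I_0&x,\ y,\ p^{h_1}x\\
 \alpha,\alpha'<0&I_0&-I_1&x,\ y,\ p^{h_1}y
\end{array}
\]
On these arcs, all four forms have absolute value at most
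\(2p^{9g}\cdot16p^{5g}/M\leqslant p^{15g-L}\). Hence (a) holds with
\(P=[0,L-16g)\) and \(P'=h_1+P\).

The sets \(P\) and \(P'\) lie in the disjoint arcs \(\Omega=[-3g,L+g)\) and
\(h+\Omega\), respectively. Fill each of the two complementary arcs with blocks,
leaving fewer than \(b\) positions in each. Then \(|W|\leqslant40g+2b\) and
\(|P|=44g\), so \(|P|\geqslant|W|+2b\).

It remains to check (b). If it fails at \(j\in\mathcal J\), then one of the
numbers
\[
 \lambda\beta p^j-u-vp^h,\qquad
 \lambda\alpha'p^j+\lambda\alpha p^{j+h}-u-vp^h
\]
is divisible by \(N\), where \(1\leqslant\lambda\leqslant p^{3b}\) and
\(|u|,|v|<p^L\). Multiply by \(p^{k-j}\) and reduce the exponents of \(p\) modulo
\(k\). The first term becomes a nonzero integer of absolute value less than
\(p^{2g}\). Since \(j\notin\Omega\cup(h+\Omega)\), the residues of \(-j\) and
\(h-j\) lie in \((3g,k-L-g]\). So each of the other terms becomes a multiple of
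\(p^{2g}\) of absolute value at most \(p^{k-g}\). The resulting sum is nonzero and
has absolute value less than \(N\), a contradiction.
\end{proof}

\section{Completion of the classification}
\label{sec:completion}

We now drop the standing assumptions of
Sections~\ref{sec:sums}--\ref{sec:forcing} and combine the three stages.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that condition~\textup{(\ref{item:frob})} holds, so that
\(f=(\alpha X^{p^h}+X)\circ g_2\). Then \(f\) is a permutation if and only if both
factors are. The additive map \(\alpha X^{p^h}+X\) is injective exactly when
\(-\alpha\) is not a \((p^h-1)\)-th power, which is
condition~\textup{(\ref{item:norm})}. By \eqref{eq:one-class}, \(g_2\) is a
permutation exactly when condition~\textup{(\ref{item:cyc})} holds. It therefore
remains to derive condition~\textup{(\ref{item:frob})} when \(f\) is a
permutation.

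If \(\Delta=1\), then \(f(t_0\xi)=g_1(t_0)\xi^m+g_2(t_0)\xi^n\) vanishes for some
\(\xi\in H\), so \(f\) is not a permutation. Let \(\Delta\geqslant2\). Choose an
absolute constant \(C_1\geqslant1\) such that
\[
 \Delta^{C_1}\geqslant(64C_0\Delta^5\log\Delta)^2
 \qquad\text{for all }\Delta\geqslant2,
\]
and take \(C\geqslant C_0C_1\). If \(p\leqslant\Delta^{C_1}\), then
\(\log\min(p,\Delta)\geqslant(\log p)/C_1\), and \eqref{eq:range} gives
\(k\geqslant C_0\log\Delta\). Hence either \(k\geqslant C_0\log\Delta\), or else
\(k<C_0\log\Delta\) and \(p>\Delta^{C_1}\geqslant(64k\Delta^5)^2\).
Proposition~\ref{prop:large-k} in the first case, and
Proposition~\ref{prop:large-p} in the second, provides a short relation.

Proposition~\ref{prop:short} now gives \(g_1=\alpha g_2^{p^h}\) with
\(0\leqslant h<k\). Evaluating on \(t_0H\) yields
\begin{equation}
 \xi^{m-n}=\xi^{(p^h-1)n}\qquad(\xi\in H).
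 \label{eq:on-H}
\end{equation}
If \(h=0\), this gives \(\Delta=N\), contrary to \eqref{eq:range}. Thus
\(1\leqslant h<k\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terms}]
The exponents \(m+is\), \(0\leqslant i<\nu\), are distinct modulo \(N\), and so
are the exponents \(p^h(n+is)\). Reducing condition~\textup{(\ref{item:frob})}
modulo \(X^Q-X\) therefore shows that \(A\) and \(B\) have equally many terms. By
\eqref{eq:on-H}, every nonzero \(\Delta\)-th power is a \((p-1)\)-th power, so
\(p-1\mid\Delta\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Apply Theorem~\ref{thm:main} with \(g_1=g\) and \(g_2=X\).
Condition~\textup{(\ref{item:cyc})} is automatic. Assumption~\eqref{eq:overlap}
holds because \(A\) is nonzero of degree less than \(\nu\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
Take \(Q=q^e\), \(\nu=1\), \(g_1=X^{r+d(q-1)}\) and \(g_2=aX^r\). Then
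\(\Delta=\eta(q-1)\leqslant q^{1+\log_q\eta}\), so \eqref{eq:range} holds.
Condition~\textup{(\ref{item:cyc})} becomes \(\gcd(r,N)=1\).
Condition~\textup{(\ref{item:frob})}, with Frobenius exponent \(p^j\), becomes
\[
 d(q-1)\equiv(p^j-1)r\pmod N,\qquad \alpha=a^{-p^j}.
\]
Under these two conditions, \(\Delta=p^{\gcd(j,k)}-1\). Since \(q-1\mid\Delta\),
we have \(p^j=q^h\) with \(1\leqslant h<e\). The congruence is then
\(r\ell_h\equiv d\pmod{\ell_e}\), and condition~\textup{(\ref{item:norm})} is
\((-a)^{N/\Delta}\ne1\), where \(N/\Delta=\ell_e/\eta\).
\end{proof}

\section{The remaining range and further directions}
\label{sec:further}

Theorem~\ref{thm:main} does not classify the family \eqref{eq:family} for all
parameters. The constant \(C\) is effective but very large. In particular,
Corollary~\ref{cor:binomial} does not recover the results of \cite{Fan26,TF26b}
in small extension degrees.

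Some hypothesis like \eqref{eq:range} is necessary. Li--Feng--Wang \cite{LFW23}
found permutation binomials of \(\F_{q^3}\), with \(q\) even, for which
\(\Delta=3(q-1)\). For \(q>2\) this number is not of the form \(2^j-1\), so these
binomials do not satisfy the conditions of the theorem. Hence the exponent in
\eqref{eq:range} cannot be replaced by any constant less than \(3\). It is
natural to ask whether the classification holds for the whole family whenever
\(Q\geqslant C\Delta^3\).

The method also stops at two residue classes. With three classes, each lifted
power sum has on the order of \(Q\) terms, and a short run of zero digits no
longer isolates one of them.

\end{document}
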